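\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ES}{E_{\mathcal S}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\res}{\mathord{\upharpoonright}}
\numberwithin{equation}{section}

\begin{document}
\title[Increasing unions and shifts]{A group-theoretic analysis of increasing unions and shifts of Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

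\begin{abstract}
Hyper-hyperfiniteness and hyperfinite-over-hyperfiniteness arise from two operations on Borel equivalence relations, the increasing union and the shift. We study the hierarchy generated by these operations and prove a dichotomy theorem which determines the exact level of the jump $E_0^{[\Gamma]}$ for every countable group $\Gamma$. It follows that the shift of $E_0$ is not Borel reducible to anything built from countable Borel equivalence relations by increasing unions and countable products. When jumps by finite groups are also allowed, the hierarchy has length $\omega_1$, and it contains $E_0^{[\Gamma]}$ exactly when $\Gamma$ is elementary amenable. The Union Problem and the Hyperfinite-over-Hyperfinite Problem themselves are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

There are two basic ways to build a countable Borel equivalence relation out of hyperfinite ones. The first is to take an increasing union, and the result is called \emph{hyper-hyperfinite}. The second is to arrange the classes of a hyperfinite relation into $\Z$-chains, and the result is called \emph{hyperfinite-over-hyperfinite}. The Union Problem \cite{DJK} and the Hyperfinite-over-Hyperfinite Problem \cite{GX} ask whether these constructions always give hyperfinite relations. It is not even known whether they give the same class of relations.

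Gao and Xiao \cite{GX} attach an operation to each construction. For a Borel equivalence relation $F$ on $Y$, define $E_0(F)$ on $Y^\omega$ and $\ES(F)$ on $Y^{\Z}$ by
\[
x\,E_0(F)\,y\iff \exists m\ \forall n>m\ (x_nFy_n),\qquad
x\,\ES(F)\,y\iff \exists m\ \forall n\ (x_{m+n}Fy_n).
\]
They show that the countable Borel equivalence relations reducible to $E_0(E_0)$ are the hyper-hyperfinite ones, and that those reducible to $\ES(E_0)$ are the hyperfinite-over-hyperfinite ones. They also show that $E_0(E_0)\not\leq_B\ES(E_0)$, and leave the other direction undecided. A reduction in that direction would derive a positive answer to the second problem from a positive answer to the first. We prove that no such reduction exists, even if unions are iterated transfinitely and mixed with products.

\begin{theorem}\label{thm:main1}
Let $F$ belong to the smallest class of Borel equivalence relations which contains the $F_\sigma$ equivalence relations and is closed under Borel reducibility, countable products and unions of increasing sequences. Then every Borel homomorphism from $\ES(E_0)$ to $F$ maps a comeager set into one $F$-class. In particular, $\ES(E_0)$ and $E_0(E_0)$ are incomparable under Borel reducibility.
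\end{theorem}

More generally, we determine how far the two operations reach together. Replacing $\Z$ by a countable group $\Gamma$ in the definition of $\ES(F)$ gives the \emph{$\Gamma$-jump} $F^{[\Gamma]}$ of Clemens and Coskey \cite{CC}.

\begin{theorem}\label{thm:main2}
Let $\cC$ be the smallest class which has the properties in Theorem~\ref{thm:main1} and is also closed under $F\mapsto\ES(F)$ and under jumps by finite groups. For a countable group $\Gamma$,
\[
E_0^{[\Gamma]}\in\cC\iff \Gamma\text{ is elementary amenable.}
\]
Moreover, the inductive construction of $\cC$ does not stop at any countable stage.
\end{theorem}

Both results come from a dichotomy, Theorem~\ref{thm:dichotomy}, which holds level by level. It says that building $E_0^{[\Gamma]}$ by unions, jumps and products takes exactly as many steps as building $\Gamma$ by unions and extensions. For instance, if $\Gamma$ is abelian, then the number of nested shifts needed to reach $E_0^{[\Gamma]}$ is the torsion-free rank of $\Gamma$, however many unions are used.

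The proof is by Baire category. Its technical theorem shows that every exhaustion of $E_0^{[\Gamma]}$ comes locally from an exhaustion of $\Gamma$ by subgroups. The closest earlier work concerns jumps without increasing unions. Clemens and Coskey \cite{CC} proved generic ergodicity of jumps with respect to countable Borel equivalence relations. Shani \cite{Sh1} characterized generic ergodicity between two jumps in group-theoretic terms, and in \cite{Sh2} he treated iterated jumps. The device of moving a finite set of coordinates off itself is familiar from this line of work, and also from \cite{AP}. Our induction on a localized form of generic ergodicity follows the scheme used for turbulent actions by Kanovei and Reeken \cite{KR}. Corollary~\ref{cor:nonapprox} is a category analogue of the non-approximability studied by Gaboriau and Tucker-Drob \cite{GT}. Recently Bursics, Imolay-Kocsis, Lyons and Vidny\'anszky \cite{BILV} used Ramsey theory and Borel cohomology to separate finite levels of a different hierarchy, that of iterated increasing unions of smooth relations.

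These results fall short of the two open problems. The relations we separate have uncountable classes, and Remark~\ref{rem:countable} explains why the method does not extend to countable ones.

Section~\ref{sec:prel} fixes notation. In Section~\ref{sec:dich} we state the dichotomy and prove its positive half. Section~\ref{sec:tech} contains the technical theorem. In Section~\ref{sec:appl} we complete the proof of the dichotomy and deduce Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Preliminaries}\label{sec:prel}

Our reference for descriptive set theory is \cite{Kechris}. Let $E$ and $F$ be Borel equivalence relations on $X$ and $Y$. A map $\phi\colon X\to Y$ is a \emph{homomorphism} if $xEy$ implies $\phi(x)F\phi(y)$, and a \emph{reduction} if the converse holds as well. We write $E\leq_BF$ if there is a Borel reduction. When $X$ is Polish, $E$ is \emph{generically $F$-ergodic} if every Borel homomorphism from $E$ to $F$ maps a comeager set into one $F$-class.

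An equivalence relation on a Polish space $Y$ is $F_\sigma$ if it is an $F_\sigma$ subset of $Y^2$. By the Feldman--Moore theorem, every countable Borel equivalence relation is $F_\sigma$ in a suitable Polish topology.

\begin{definition}
Let $\Delta$ be a countable group. It acts on $Y^\Delta$ by $(\varepsilon y)(\delta)=y(\varepsilon^{-1}\delta)$. We write $F^\Delta$ for the product relation on $Y^\Delta$, and define the \emph{$\Delta$-jump} of $F$ by
\[
x\,F^{[\Delta]}\,y\iff\exists\varepsilon\in\Delta\ (\varepsilon x\,F^\Delta\,y).
\]
\end{definition}

Thus $\ES(F)=F^{[\Z]}$. On the other hand, $E_0(F)$ is the union of an increasing sequence of relations, each Borel reducible to $F^\omega$.

We next describe $E_0^{[\Gamma]}$ as an orbit equivalence relation. Fix a countable group $\Gamma$ and let $X=X_\Gamma=(2^\omega)^\Gamma$. Let $D$ be the discrete group of eventually zero sequences in $(\Z/2\Z)^\omega$. It acts on $2^\omega$ by addition, and its orbits are the $E_0$-classes. The abelian Polish group $H=D^\Gamma$ acts on $X$ coordinatewise. For a subgroup $\Lambda\leq\Gamma$, the Polish group $H\rtimes\Lambda$ acts continuously on $X$, and we let $E_\Lambda$ be its orbit equivalence relation. Then $E_\Gamma=E_0^{[\Gamma]}$. Every $E_\Gamma$-class is meager, since only countably many reals occur as coordinates of its members.

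For finite $S\subseteq\Gamma$ let
\[
H_S=\{h\in H\colon h(s)=0\text{ for all }s\in S\}.
\]
These open subgroups form a neighborhood basis at the identity of $H$. An \emph{$S$-box} is a set of the form $\{x\in X\colon x(s)\in V_s\text{ for all }s\in S\}$, where each $V_s\subseteq2^\omega$ is nonempty and open. Boxes form a basis of $X$. If $B$ is an $S$-box, then $B$ is $H_S$-invariant and $\gamma B$ is a $\gamma S$-box. Since $E_0$-classes are dense, we have
\begin{equation}\label{eq:dense}
H_Sx\text{ is dense in }\{y\in X\colon y\res S=x\res S\}.
\end{equation}
In particular, every $H$-orbit is dense in $X$.

We use the following standard fact repeatedly.

\begin{lemma}\label{lem:open}
Let $p\colon P\to Q$ be a continuous open map between Polish spaces. Let $O\subseteq P$ be open and $B\subseteq Q$ be Borel. Then $p^{-1}(B)$ is comeager in $O$ if and only if $B$ is comeager in $p(O)$.
\end{lemma}

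\begin{proof}
Preimages of meager sets under $p$ are meager, which gives the backward implication. If $B$ is not comeager in $p(O)$, then it is meager in some nonempty open $W\subseteq p(O)$. So $p^{-1}(B)$ is meager in the nonempty open set $O\cap p^{-1}(W)$.
\end{proof}

\section{The main dichotomy theorem}\label{sec:dich}

Fix a nonempty class $\fD$ of countable groups which is closed under isomorphism, subgroups and quotients. We define a hierarchy of groups and a hierarchy of equivalence relations in parallel. The subscript $<\alpha$ denotes the union of the levels below $\alpha$.

\begin{definition}\label{def:groups}
$\fE_0$ is the class of finite groups. For $0<\alpha<\omega_1$, a countable group $\Lambda$ is in $\fE_\alpha$ if one of the following holds:
\begin{enumerate}
\item[(a)] $\Lambda$ is the union of an increasing sequence of subgroups in $\fE_{<\alpha}$;
\item[(b)] $\Lambda$ has a normal subgroup $N\in\fE_{<\alpha}$ with $\Lambda/N\in\fD$.
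\end{enumerate}
\end{definition}

\begin{definition}\label{def:relations}
$\cC_0$ is the class of Borel equivalence relations which are Borel reducible to a countable product of $F_\sigma$ equivalence relations. For $0<\alpha<\omega_1$, a Borel equivalence relation is in $\cC_\alpha$ if it is Borel reducible to a countable product in which each factor is of one of the following kinds:
\begin{enumerate}
\item[(a)] the union of an increasing sequence of relations in $\cC_{<\alpha}$;
\item[(b)] $F^{[\Delta]}$, where $F\in\cC_{<\alpha}$ and $\Delta\in\fD$.
\end{enumerate}
\end{definition}

Constant sequences are allowed in (a), so both hierarchies are increasing. The class $\cC_{<\omega_1}$ is the smallest one which contains the $F_\sigma$ equivalence relations and is closed under Borel reducibility, countable products, increasing unions, and jumps by groups in $\fD$.

\begin{example}\label{ex:trivial}
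Let $\fD$ consist of the trivial groups. Then $\cC_{<\omega_1}$ is the class in Theorem~\ref{thm:main1}, and $E_0(E_0)\in\cC_1$. For each $\alpha\geq1$, $\fE_\alpha$ is the class of countable locally finite groups.
\end{example}

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a countable group and $\alpha<\omega_1$. Then exactly one of the following holds:
\begin{enumerate}
\item[(I)] $E_0^{[\Gamma]}\in\cC_\alpha$;
\item[(II)] $E_0^{[\Gamma]}$ is generically $F$-ergodic for every $F\in\cC_\alpha$.
\end{enumerate}
Moreover, \textup{(I)} holds if and only if $\Gamma\in\fE_\alpha$.
\end{theorem}

The alternatives are mutually exclusive, because the identity map is a homomorphism from $E_0^{[\Gamma]}$ to itself and all classes are meager. The next proposition gives the positive half of the theorem.

\begin{proposition}\label{prop:upper}
Let $\Lambda\leq\Gamma$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is finite, then $E_\Lambda\leq_BE_0^\omega$.
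\item[(ii)] If $\Lambda$ is the increasing union of subgroups $\Lambda_k$, then $E_\Lambda$ is the increasing union of the relations $E_{\Lambda_k}$.
\item[(iii)] If $N$ is a normal subgroup of $\Lambda$, then $E_\Lambda\leq_B(E_N)^{[\Lambda/N]}$.
\end{enumerate}
Consequently, $\Lambda\in\fE_\alpha$ implies $E_\Lambda\in\cC_\alpha$.
\end{proposition}

\begin{proof}
For (i), write $\Gamma$ as an increasing union of finite sets $S_m$ with $\Lambda S_m=S_m$. Let $R_m$ be the orbit equivalence relation of $D^{S_m}\rtimes\Lambda$ on $(2^\omega)^{S_m}$. This group is countable and locally finite, so $R_m$ is hyperfinite, and $R_m\leq_BE_0$ by \cite{DJK}. If $xE_\Lambda y$, then $(x\res S_m)R_m(y\res S_m)$ for all $m$. The converse also holds, since a single $\lambda\in\Lambda$ must work for infinitely many $m$.

Part (ii) is immediate. For (iii), let $\Delta=\Lambda/N$ and choose a representative $t_\delta\in\Lambda$ of each $\delta\in\Delta$. Since $\Lambda$ normalizes $H\rtimes N$, the group $\Delta$ acts on $X/E_N$. Write $[x]$ for the $E_N$-class of $x$, and put $\theta(x)(\delta)=t_\delta^{-1}x$, so that $[\theta(x)(\delta)]=\delta^{-1}[x]$. Then $\theta(x)$ and $\theta(y)$ are $(E_N)^{[\Delta]}$-equivalent if and only if there is $\varepsilon\in\Delta$ with $\delta^{-1}\varepsilon[x]=\delta^{-1}[y]$ for all $\delta$. This says exactly that $xE_\Lambda y$.

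The last assertion follows by induction on $\alpha$.
\end{proof}

Only $E_0$ was used at the bottom level. So Theorem~\ref{thm:dichotomy} remains true if the $F_\sigma$ relations in Definition~\ref{def:relations} are replaced by the countable Borel equivalence relations, or by $E_0$ alone.

\section{The technical theorem}\label{sec:tech}

We treat unions and jumps at the same time by adding an auxiliary countable group $A$. In the applications $A$ will be either trivial or the group of the jump.

Fix $\Lambda\leq\Gamma$ and let $\Sigma=\Lambda\times A$, acting on $X$ and on $H$ through $\Lambda$. The Polish group $G=H\rtimes\Sigma$ acts continuously on $X$. We call $(g,x)\in G\times X$ an \emph{arrow} from $x$ to $gx$. Products and inverses of arrows are defined by
\[
(g',gx)(g,x)=(g'g,x),\qquad (g,x)^{-1}=(g^{-1},gx).
\]
A \emph{subgroupoid} is a set of arrows closed under these operations. For $\sigma\in\Sigma$ and nonempty open $V\subseteq X$, let
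\[
\Ar(\sigma,V)=\{(h\sigma,x)\colon h\in H,\ x\in V,\ h\sigma x\in V\}.
\]
This is an open subset of $G\times X$. By \eqref{eq:dense}, it contains an arrow starting at any given point of $V$.

\begin{theorem}[The Technical Theorem]\label{thm:technical}
Let $\Lambda$ be infinite, let $U\subseteq X$ be nonempty and open, and let $\cR_0\subseteq\cR_1\subseteq\cdots$ be Borel subgroupoids of $G\times X$. Suppose that for every $\lambda\in\Lambda$, and for comeager many $(h,x)\in H\times X$ with $x,h\lambda x\in U$, there are $k<\omega$ and $a\in A$ such that $(h\cdot(\lambda,a),x)\in\cR_k$.

Then there are a nonempty open $V\subseteq U$ and $k_0<\omega$ such that the sets
\[
\Sigma_k=\{\sigma\in\Sigma\colon\cR_k\text{ is comeager in }\Ar(\sigma,V)\},\qquad k\geq k_0,
\]
form an increasing sequence of subgroups of $\Sigma$ whose union projects onto $\Lambda$.
\end{theorem}

For a Borel set $\cR\subseteq G\times X$, let $\cR^\circ$ be the largest open set in which $\cR$ is comeager. We need the following version of Pettis's lemma.

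\begin{lemma}\label{lem:pettis}
If $\cR$ is a Borel subgroupoid, then $\cR^\circ$ is a subgroupoid.
\end{lemma}

\begin{proof}
Inversion is a homeomorphism of $G\times X$ which preserves $\cR$, so it preserves $\cR^\circ$. For products, define maps on $G\times G\times X$ by
\[
p_1(g',g,x)=(g,x),\quad p_2(g',g,x)=(g',gx),\quad p_3(g',g,x)=(g'g,x).
\]
Each is a homeomorphism followed by a projection, and hence is continuous and open. Let $O=p_1^{-1}(\cR^\circ)\cap p_2^{-1}(\cR^\circ)$. By Lemma~\ref{lem:open}, the set $p_1^{-1}(\cR)\cap p_2^{-1}(\cR)$ is comeager in $O$. This set is contained in $p_3^{-1}(\cR)$. By Lemma~\ref{lem:open} again, $\cR$ is comeager in the open set $p_3(O)$, so $p_3(O)\subseteq\cR^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $\cO_k=\cR_k^\circ$. These are open subgroupoids, and they increase with $k$. The hypothesis and the Baire category theorem give the following.
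\begin{quote}
$(*)$ Let $\lambda\in\Lambda$, and let $W\subseteq H\times X$ be a nonempty open set such that $x,h\lambda x\in U$ for all $(h,x)\in W$. Then $(h\cdot(\lambda,a),x)\in\cO_k$ for some $(h,x)\in W$, $a\in A$ and $k<\omega$.
\end{quote}

We first choose $V$. By $(*)$, some $\cO_k$ contains an arrow starting at a point $x_0\in U$. Multiplying this arrow by its inverse shows that $(1,x_0)\in\cO_k$. As $\cO_k$ is open, there are a finite $S\subseteq\Gamma$ and an $S$-box $B\subseteq U$ with
\begin{equation}\label{eq:far}
H_S\times B\subseteq\cO_k.
\end{equation}
Since $\Lambda$ is infinite, there is $\lambda\in\Lambda$ with $\lambda S\cap S=\varnothing$. Then $B\cap\lambda^{-1}B$ is nonempty. Apply $(*)$ to $W=H_S\times(B\cap\lambda^{-1}B)$. We obtain $k_0\geq k$, $\tau=(\lambda,a)\in\Sigma$ and $(h_0,x_1)\in W$ with $(h_0\tau,x_1)\in\cO_{k_0}$. By \eqref{eq:far} we have $(h_0,\tau x_1)\in\cO_{k_0}$, and therefore $(\tau,x_1)\in\cO_{k_0}$. So there is a box $N\subseteq B\cap\lambda^{-1}B$ with
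\begin{equation}\label{eq:shift}
\{\tau\}\times N\subseteq\cO_{k_0}.
\end{equation}
Let $V$ be the $S$-box obtained from $N$ by keeping only its conditions on the coordinates in $S$. Then $N\subseteq V\subseteq B$.

Next we show that
\begin{equation}\label{eq:all}
\Ar(1,V)\subseteq\cO_{k_0}.
\end{equation}
The idea is to shift the coordinates in $S$ away, change them there by \eqref{eq:far}, and shift them back. Let $h\in H$ and $x,hx\in V$. Write $h=h_1h_2$, where $h_1$ vanishes outside $S$ and $h_2\in H_S$. By \eqref{eq:dense}, choose $u\in H_S$ such that $y=ux\in N$. The point $h_1y$ agrees with $hx$ on $S$ and with $y$ outside $S$, so $h_1y\in N$. By \eqref{eq:shift}, both $(\tau,y)$ and $(\tau,h_1y)$ lie in $\cO_{k_0}$. The element $h'=\tau h_1\tau^{-1}$ vanishes outside $\lambda S$, so $h'\in H_S$. Since $\tau y\in B$, \eqref{eq:far} gives $(h',\tau y)\in\cO_{k_0}$. Hence
\[
(h_1,y)=(\tau,h_1y)^{-1}(h',\tau y)(\tau,y)\in\cO_{k_0}.
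\]
As $H$ is abelian,
\[
(h,x)=(h_2u^{-1},h_1y)(h_1,y)(u,x).
\]
The first and last factors lie in $H_S\times B$. This proves \eqref{eq:all}.

Now let $k\geq k_0$ and $\sigma\in\Sigma$. We claim that if $\cO_k$ meets $\Ar(\sigma,V)$, then it contains $\Ar(\sigma,V)$. Indeed, the intersection is open, so it contains a set $\{g\}\times N'$ with $N'$ nonempty and open. Given $(g',x)\in\Ar(\sigma,V)$, choose $u\in H$ with $ux\in N'$. Then $u'=g'u^{-1}g^{-1}\in H$, and
\[
(g',x)=(u',gux)(g,ux)(u,x).
\]
The middle factor lies in $\cO_k$, and the other two lie in $\Ar(1,V)$. The claim follows from \eqref{eq:all}.

Thus $\sigma\in\Sigma_k$ if and only if $\cO_k$ meets $\Ar(\sigma,V)$. By \eqref{eq:all}, $1\in\Sigma_k$. Inversion maps $\Ar(\sigma,V)$ onto $\Ar(\sigma^{-1},V)$, so $\Sigma_k$ is closed under inverses. If $\sigma,\sigma'\in\Sigma_k$, take an arrow in $\Ar(\sigma,V)$ and an arrow in $\Ar(\sigma',V)$ starting where the first one ends. Their product lies in $\cO_k\cap\Ar(\sigma'\sigma,V)$, so $\sigma'\sigma\in\Sigma_k$. Hence the $\Sigma_k$ are subgroups, and they clearly increase. Finally, by $(*)$, for every $\mu\in\Lambda$ there are $a\in A$ and $k\geq k_0$ such that $\cO_k$ meets $\Ar((\mu,a),V)$.
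\end{proof}

We record what the theorem says about exhaustions of a jump.

\begin{corollary}\label{cor:nonapprox}
Let $\Gamma$ be infinite and finitely generated. If $E_0^{[\Gamma]}$ is the union of an increasing sequence of Borel equivalence relations $F_k$, then some $F_k$ agrees with $E_0^{[\Gamma]}$ on a nonmeager Borel set.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:technical} with $\Lambda=\Gamma$, $A$ trivial, $U=X$ and $\cR_k=\{(g,x)\colon xF_kgx\}$. As $\Gamma$ is finitely generated, $\Sigma_k=\Gamma$ for some $k$. Let $C$ be the set of $x\in V$ such that $xF_kgx$ for comeager many $g$ in the nonempty open set $\{g\colon gx\in V\}$. This set is Borel by \cite[16.1]{Kechris}, and it is comeager in $V$ by the Kuratowski--Ulam theorem. If $x$ and $y=g_0x$ are in $C$, then there is $g$ with both $xF_kgx$ and $yF_k(gg_0^{-1})y$. Since $(gg_0^{-1})y=gx$, we get $xF_ky$.
\end{proof}

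\section{Iterated unions and shifts}\label{sec:appl}

We now attach to each Borel equivalence relation a class of groups, and follow this class through the operations. In the next definition the auxiliary group $A$ is trivial.

\begin{definition}
Let $F$ be a Borel equivalence relation on $Y$, let $\Lambda\leq\Gamma$, and let $U\subseteq X_\Gamma$ be nonempty and open. A Borel map $\phi\colon X_\Gamma\to Y$ is a \emph{$\Lambda$-map into $F$ on $U$} if for every $\lambda\in\Lambda$ we have $\phi(x)F\phi(gx)$ for comeager many $(g,x)\in\Ar(\lambda,U)$. It is \emph{trivial on $U$} if the preimage of some $F$-class is comeager in $U$.

We say that $F$ \emph{detects} a countable group if the group is finite, or is isomorphic to some $\Lambda$ for which there is a nontrivial $\Lambda$-map into $F$ as above.
\end{definition}

\begin{lemma}\label{lem:local}
Let $\phi$ be a $\Lambda$-map into $F$ on $U$. If $\phi$ is trivial on some nonempty open $V\subseteq U$, then it is trivial on $U$.
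\end{lemma}

\begin{proof}
Let $K$ be an $F$-class whose preimage is comeager in $V$. Consider the open set $O=\{(h,x)\in H\times X\colon x\in U,\ hx\in V\}$. For comeager many $(h,x)\in O$ we have $\phi(hx)\in K$ and $\phi(x)F\phi(hx)$, and thus $\phi(x)\in K$. By \eqref{eq:dense}, $O$ projects onto $U$. Now apply Lemma~\ref{lem:open}.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $\Lambda$ be a countably infinite group.
\begin{enumerate}
\item[(i)] No $F_\sigma$ equivalence relation detects $\Lambda$.
\item[(ii)] If $F$ detects $\Lambda$ and $F\leq_BF'$, then $F'$ detects $\Lambda$.
\item[(iii)] If a countable product detects $\Lambda$, then so does one of its factors.
\item[(iv)] If an increasing union $\bigcup_kF_k$ detects $\Lambda$, then for some $k_0$, $\Lambda$ is the increasing union of subgroups $\Lambda_k$, $k\geq k_0$, such that $F_k$ detects $\Lambda_k$.
\item[(v)] If $F^{[\Delta]}$ detects $\Lambda$, then $F$ detects a normal subgroup $N$ of $\Lambda$ such that $\Lambda/N$ is a quotient of a subgroup of $\Delta$.
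\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $F=\bigcup_nC_n$ with each $C_n$ closed, and let $\phi$ be a $\Lambda$-map into $F$ on $U$. Fix a comeager set $K\subseteq X$ on which $\phi$ is continuous. Apply the Baire category theorem in $\Ar(1,U)$. We get $n$, $h_0\in H$, a finite set $S$ and an $S$-box $B$, with $B,h_0B\subseteq U$, such that for comeager many $(h,x)\in h_0H_S\times B$,
\[
x,hx\in K\quad\text{and}\quad(\phi(x),\phi(hx))\in C_n.
\]
By \eqref{eq:dense}, the corresponding pairs $(x,hx)$ are dense in
\[
P=\{(x,y)\colon x\in B,\ y\res S=(h_0x)\res S\}.
\]
By continuity, $(\phi(x),\phi(y))\in C_n$ for all $(x,y)\in P\cap K^2$. Put $V=h_0B$ and $K'=K\cap h_0K$. If $y,y'\in V\cap K'$ agree on $S$, then both $(h_0^{-1}y,y)$ and $(h_0^{-1}y,y')$ lie in $P\cap K^2$. Hence
\begin{equation}\label{eq:finite}
y,y'\in V\cap K'\text{ and }y\res S=y'\res S\quad\Longrightarrow\quad\phi(y)F\phi(y').
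\end{equation}

Choose $\lambda\in\Lambda$ such that $T=\lambda^{-1}S$ is disjoint from $S$, and consider the box $W=V\cap\lambda^{-1}V$. By the Kuratowski--Ulam theorem there is $g\in H_S\lambda$ for which
\[
L=\{x\in W\colon x,gx\in K'\text{ and }\phi(x)F\phi(gx)\}
\]
is comeager in $W$. If $x,x'\in L$ agree on $S$, then $\phi(x)F\phi(x')$ by \eqref{eq:finite}. The same conclusion holds if they agree on $T$, since then $gx$ and $gx'$ agree on $S$. For $x,x'\in W$, let $x''\in W$ agree with $x$ on $S$ and with $x'$ outside $S$. The map $(x,x')\mapsto x''$ is continuous and open. So for comeager many $(x,x')\in W^2$, all of $x,x',x''$ lie in $L$, and then $\phi(x)F\phi(x'')F\phi(x')$. By the Kuratowski--Ulam theorem, $\phi$ is trivial on $W$. By Lemma~\ref{lem:local} it is trivial on $U$.

For (ii), compose a nontrivial $\Lambda$-map with a reduction. For (iii), note that a map into a countable product is trivial on $U$ if all of its coordinates are.

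For (iv), let $\phi$ be a nontrivial $\Lambda$-map into $F=\bigcup_kF_k$ on $U$. Apply Theorem~\ref{thm:technical} with $A$ trivial and
\[
\cR_k=\{(g,x)\colon\phi(x)F_k\phi(gx)\}.
\]
We obtain an open set $V$ and subgroups $\Lambda_k$, $k\geq k_0$, increasing to $\Lambda$, such that $\phi$ is a $\Lambda_k$-map into $F_k$ on $V$. Each $F_k$-class lies in an $F$-class, so this map is nontrivial on $V$ by Lemma~\ref{lem:local}.

For (v), let $\phi$ be a nontrivial $\Lambda$-map into $F^{[\Delta]}$ on $U$. Take $A=\Delta$ and
\[
\cR=\{(h\cdot(\lambda,\delta),x)\colon\delta\phi(x)\,F^\Delta\,\phi(h\lambda x)\}.
\]
This is a Borel subgroupoid, because the action of $\Delta$ preserves $F^\Delta$. Apply Theorem~\ref{thm:technical} with $\cR_k=\cR$ for all $k$. We obtain an open set $V$ and a subgroup $\Sigma'\leq\Lambda\times\Delta$ which projects onto $\Lambda$, such that $\cR$ is comeager in $\Ar(\sigma,V)$ for all $\sigma\in\Sigma'$. Let $N=\{\lambda\colon(\lambda,1)\in\Sigma'\}$. Then $N\times\{1\}$ is the kernel of the projection $\Sigma'\to\Delta$. Hence $N$ is normal in $\Lambda$, and $\Lambda/N$ is a quotient of $\Sigma'/(N\times\{1\})$, which embeds in $\Delta$. Moreover, $\phi$ is an $N$-map into $F^\Delta$ on $V$, and it is nontrivial by Lemma~\ref{lem:local}. So $F^\Delta$ detects $N$, and by (iii) so does $F$.
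\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We show by induction on $\alpha$ that every group $\Lambda$ detected by a member of $\cC_\alpha$ lies in $\fE_\alpha$. We may assume that $\Lambda$ is infinite. For $\alpha=0$ there is no such $\Lambda$, by Proposition~\ref{prop:detect}(i)--(iii). For $\alpha>0$, parts (ii) and (iii) show that $\Lambda$ is detected by a relation of kind (a) or (b) in Definition~\ref{def:relations}. By part (iv) or (v) respectively, and the inductive hypothesis, $\Lambda$ satisfies (a) or (b) in Definition~\ref{def:groups}.

If $\Gamma\notin\fE_\alpha$, then no $F\in\cC_\alpha$ detects $\Gamma$. A Borel homomorphism from $E_0^{[\Gamma]}$ to $F$ is a $\Gamma$-map on $X$, so it is trivial, and (II) holds. If $\Gamma\in\fE_\alpha$, then (I) holds by Proposition~\ref{prop:upper}. We have already seen that (I) and (II) exclude each other.
\end{proof}

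\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Since $\Z$ is not locally finite, the first assertion follows from Theorem~\ref{thm:dichotomy} and Example~\ref{ex:trivial}. The classes of $\ES(E_0)$ are meager, so $\ES(E_0)\not\leq_BE_0(E_0)$. The opposite nonreducibility is proved in \cite[Section 2]{GX}.
\end{proof}

For Theorem~\ref{thm:main2} we recall two results from group theory. Let $EG_0$ be the class of groups which are finite or abelian. Let $EG_{\alpha+1}$ consist of the directed unions of groups in $EG_\alpha$ and the extensions whose kernel and quotient are in $EG_\alpha$, and take unions at limit stages. Chou \cite{Chou} proved that a group is elementary amenable if and only if it lies in some $EG_\alpha$. Ol'shanskii and Osin \cite{OO} proved that for every $\alpha<\omega_1$ there is a countable elementary amenable group outside $EG_\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
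Let $\fD$ be the class of groups which are finite or cyclic. Then $\cC=\cC_{<\omega_1}$. By induction, $\fE_\alpha\subseteq EG_{\alpha+1}$ for every $\alpha<\omega_1$.

Conversely, $\fE=\fE_{<\omega_1}$ is closed under unions of increasing sequences and under extensions with quotient in $\fD$. By induction on the level of the quotient, taking preimages of the subgroups in Definition~\ref{def:groups}, it is closed under extensions with quotient in $\fE$. It contains all finite groups, all finitely generated abelian groups, and hence all countable abelian groups. A countable group which is a directed union of subgroups is the union of an increasing sequence of them. So, by induction on Chou's classes, $\fE$ contains every countable elementary amenable group. The first assertion now follows from Theorem~\ref{thm:dichotomy}.

Suppose $\fE_{\alpha+1}=\fE_\alpha$ for some $\alpha<\omega_1$. Then $\fE=\fE_\alpha\subseteq EG_{\alpha+1}$, contradicting \cite{OO}. So for each $\alpha<\omega_1$ there is $\Gamma\in\fE_{\alpha+1}\setminus\fE_\alpha$, and Theorem~\ref{thm:dichotomy} gives $E_0^{[\Gamma]}\in\cC_{\alpha+1}\setminus\cC_\alpha$.
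\end{proof}

In particular, let $\Gamma$ be Grigorchuk's group, which is amenable but not elementary amenable \cite{Gri}. Then $E_0^{[\Gamma]}$ is the orbit equivalence relation of the amenable Polish group $H\rtimes\Gamma$, and yet it is generically ergodic with respect to every member of $\cC$.

Finally, we count only the shifts. Let $\mathcal S_0$ be the class in Theorem~\ref{thm:main1}. Let $\mathcal S_{n+1}$ be the smallest class with the properties listed there which contains $\ES(F)$ for all $F\in\mathcal S_n$. These classes increase, since $F\leq_B\ES(F)$.

\begin{corollary}\label{cor:rank}
Let $n<\omega$.
\begin{enumerate}
\item[(i)] For a countable abelian group $\Gamma$, we have $E_0^{[\Gamma]}\in\mathcal S_n$ if and only if the torsion-free rank of $\Gamma$ is at most $n$.
\item[(ii)] The result of applying $\ES$ to $E_0$ exactly $n+1$ times is not in $\mathcal S_n$.
\end{enumerate}
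\end{corollary}

\begin{proof}
A copy of $\Z^{n+1}$ in an increasing union of groups lies in one of its terms. Also, if a group contains $\Z^{n+2}$, then every normal subgroup with cyclic quotient contains $\Z^{n+1}$. So Proposition~\ref{prop:detect} shows, by induction on $n$, that no member of $\mathcal S_n$ detects a group containing $\Z^{n+1}$.

The identity map witnesses that $E_0^{[\Gamma]}$ detects $\Gamma$, which gives the forward implication in (i). For the converse, a finitely generated subgroup of $\Gamma$ is obtained from its finite torsion subgroup by at most $n$ extensions with quotient $\Z$. Since $\Gamma$ is an increasing union of such subgroups, Proposition~\ref{prop:upper} gives $E_0^{[\Gamma]}\in\mathcal S_n$.

For (ii), identify the domain of the iterated shift with $X_{\Z^{n+1}}$. The iterated shift contains $E_0^{[\Z^{n+1}]}$. Its classes are meager, as each involves only countably many reals as coordinates. So it detects $\Z^{n+1}$.
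\end{proof}

\begin{remark}\label{rem:countable}
The proof of Theorem~\ref{thm:technical} depends on the inclusion \eqref{eq:far}, which places an entire uncountable open subgroup in a single term of the exhaustion. This has no counterpart for a countable Borel equivalence relation on a Polish space, because every such relation is hyperfinite on a comeager set \cite[Theorem 12.1]{KM}. Thus Theorem~\ref{thm:main1} does not decide whether every hyperfinite-over-hyperfinite relation is hyper-hyperfinite. It shows that such a statement cannot be proved by reducing $\ES(E_0)$ itself to an iterated union.
\end{remark}

\end{document}
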